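# Beyond Multi-Environment MDPs: A Decidability Dichotomy for POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-environment MDPs (MEMDPs) admit algorithms for problems that are undecidable for general partially observable MDPs (POMDPs). We determine how far this extends. Take any class of POMDPs that is defined by transition supports, includes the MDPs, and is closed under relabelling, products and deletion of states. We show that value approximation, limit-sure winning and almost-sure winning for parity objectives are either all decidable on the class or all undecidable. The dividing line is one graph pattern, a *renewable secret*, which can be detected in polynomial time. There is therefore a unique largest decidable class of this kind. It contains MEMDPs, posterior-deterministic POMDPs, POMDPs with irreversible or full-support hidden dynamics, and all their products and unions.

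## 1 Introduction

A POMDP models an agent that must act without seeing the state. Its basic verification problems are undecidable. One cannot approximate the maximal probability of reaching a target [7], decide whether this value is one [8], or decide whether a parity objective can be met almost surely [9].

A MEMDP [2] hides a single piece of data, the environment, which is fixed before the run starts. Van der Vegt, Jansen and Junges [1] studied MEMDPs as a natural subclass of POMDPs. They proved that almost-sure reachability is PSPACE-complete, using the fact that an excluded environment stays excluded. All three problems above have since been solved for MEMDPs [3,4,5], and further classes with approximable values have been found one at a time [6,10]. We ask where this search ends:

> *Which structural restrictions make POMDPs decidable?*

We answer the question for all classes closed under the usual operations for assembling models. Hidden information is harmless if it is drawn only finitely often, or if it cannot be stored for long. Undecidability begins when the system can draw a hidden bit, keep it indefinitely, and later draw it again.

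*Our approach.* In the absence of such a renewable secret, we split the belief into boundedly many *threads*, up to a small error. Threads play the role of environments. They have hidden states of their own, so their transition probabilities depend on the whole history, but this dependence fades exponentially. In an end component, two threads can either be told apart by a statistical test or become indistinguishable after a computable delay. This lets us shorten every policy, and it yields finite certificates for limit-sure and almost-sure winning. Conversely, we turn an arbitrary renewable secret into hidden registers and use them to test runs of a counter machine.

**Related work.** Earlier results fall into three groups.

*MEMDPs.* Almost-sure Rabin objectives [3] and limit-sure parity objectives [4] are PSPACE-complete, and parity values can be approximated [4,5]. The distinction between end components that do and do not reveal the environment is due to Raskin and Sankur [2]. Our cells generalize it.

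*POMDPs.* The closest result is that of Fijalkow et al. [6], who approximate reachability values when the state, action and observation determine the next state. Bordais and Raskin [5] reduce POMDPs with non-increasing belief entropy to MEMDPs. Our class also allows fresh hidden randomness at every step. Chatterjee et al. [10] approximate long-run averages under global mixing conditions, whereas we need mixing only within a thread. Revealing POMDPs [11] do not form a closed class and are outside our classification.

*Probabilistic automata and hidden Markov chains.* The value 1 problem is decidable for leaktight automata [13], which include hierarchical automata [12]. Fijalkow [14] argues that the algorithm of [13] is optimal in a sense based on convergence speeds. We use Birkhoff's contraction theorem [17] in the spirit of Kaijser [18]. Our tests adapt those of Chen and Kiefer [19] and Kiefer and Sistla [20]. Checking counters by the inequality of arithmetic and geometric means is an established technique [15,16]. So is amplification by repeating rounds that are rarely decisive [8,15].

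**Contributions.** We prove a dichotomy for closed classes of POMDPs (Theorem 1). Its positive half (Theorem 2) solves all three problems, for one policy against several initial distributions, under a hypothesis weaker than the dichotomy needs. Its negative half (Theorem 3) derives undecidability from any single occurrence of the pattern.

## 2 Problem Statement

**Definition 1 (POMDP).** A POMDP has finite sets $Q,A,O$ of states, actions and observations, a priority in $\mathbb N$ for each state, and a rational transition function
$$P\colon Q\times A\to \mathit{Dist}\big((O\times Q)\cup\{\mathsf{win},\mathsf{lose}\}\big).$$

The outcomes $\mathsf{win}$ and $\mathsf{lose}$ stop the play. A play is *won* if it stops with $\mathsf{win}$, or if it is infinite and the largest priority seen infinitely often is even. *Reachability* is the case where all priorities are odd.

*Letters* are elements of $\Sigma=A\times O$, and a *policy* is a map $\pi\colon\Sigma^*\to\mathit{Dist}(A)$. By Kuhn's theorem we may let policies use private randomness, or view them as mixtures of deterministic policies. A policy has *finite memory* if a randomized finite state controller implements it. For a finite nonempty set $\mathcal I$ of rational initial distributions, put
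$$\mathrm{val}=\sup_\pi\min_{\iota\in\mathcal I}\Pr\nolimits^\pi_\iota(\text{won}).$$
One distribution gives the usual POMDP value. One distribution per environment gives the robust value of a MEMDP.

> The **Approximation Problem** asks for $\mathrm{val}$ up to a given $\varepsilon>0$.
> The **Limit-Sure Problem** asks whether $\mathrm{val}=1$.
> The **Almost-Sure Problem** asks whether one policy wins with probability one from every $\iota\in\mathcal I$.

A *skeleton* is a finite directed graph with edge labels from a finite alphabet. The skeleton of a POMDP has an edge $q\xrightarrow{(a,o)}q'$ whenever $P(q,a)(o,q')>0$. A skeleton is *visible* if edges with the same label have the same target, as in a fully observable MDP.

**Definition 2 (Closed class).** A class of skeletons, taken up to isomorphism, is *closed* if it contains all visible skeletons and is closed under the following operations.

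- *Relabelling:* for a map $f\colon\Sigma'\to\Sigma$, give each $\sigma'\in\Sigma'$ the edges of $f(\sigma')$.
- *Product:* over a common alphabet, $(x,y)\xrightarrow{\sigma}(x',y')$ iff $x\xrightarrow{\sigma}x'$ and $y\xrightarrow{\sigma}y'$.
- *Deletion:* pass to an induced subgraph.

The first two operations compose modules. The third is what happens to the skeleton when target or unsafe states are replaced by $\mathsf{win}$ and $\mathsf{lose}$.

States $x,y$ are *siblings* if $q\xrightarrow{u}x$ and $q\xrightarrow{u}y$ for some state $q$ and word $u$, with $q,x,y$ in one strongly connected component (SCC). The *pair graph* is the product of the skeleton with itself, restricted to pairs of siblings.

**Definition 3 (Renewable secret).** A *renewable secret* is an edge $(x,y)\xrightarrow{\sigma}(x',y')$ on a cycle of the pair graph such that the skeleton has no edge $x\xrightarrow{\sigma}y'$. A skeleton without one is *tame*.

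*Example 1.* The following models are tame.

- MEMDPs and posterior-deterministic POMDPs, since their siblings are equal.
- For the same reason, hierarchical automata and MEMDPs whose environment may switch unobserved along an acyclic graph.
- POMDPs with positive transition matrices and arbitrary sensors on the new state, since the edges of each letter form a rectangle $X\times Y$.
- MDPs observed with a fixed delay, since all pairs on a cycle are diagonal.

In particular, the Tiger problem is tame if opening a door ends the game. If opening a door instead places the tiger afresh, the listening loop is a renewable secret. ∎

**Theorem 1.** *Let $\mathcal C$ be a closed class. For the POMDPs with skeleton in $\mathcal C$, the following are equivalent.*

1. *Every skeleton in $\mathcal C$ is tame.*
2. *The approximation problem is solvable.*
3. *The limit-sure problem is decidable.*
4. *The almost-sure problem is decidable.*
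5. *Finite-memory $\varepsilon$-optimal policies exist for all $\varepsilon>0$.*

*Items 2 and 3 may be restricted to reachability. The tame skeletons form the largest closed class with these properties.*

The theorem follows from Lemma 1 and Theorems 2 and 3. All lemmas are proved in the appendices.

## 3 A Decomposition into Multi-Environment Cells

Our algorithms use only the following consequence of tameness.

**Definition 4 (Crossing).** A skeleton is *crossing* with window $L\ge1$ if the following holds for all siblings $x,y$ and words $w$ of length $L$. Whenever $x\xrightarrow{w}x'$ and $y\xrightarrow{w}y'$ within their SCC, also $x\xrightarrow{w}y'$.

**Lemma 1.** *Tameness is decidable in polynomial time. The tame skeletons form a closed class, which is also closed under disjoint union. They are crossing with window $|Q|^2$.*

Models in which all long products of transition matrices are positive are crossing as well. In Sections 3 and 4 we fix a crossing POMDP. A window $L$ can be found by search. Let $\rho$ be the least positive transition probability, and put
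$$\kappa=\rho^L,\qquad c=\rho\kappa/|Q|,\qquad d(n)=2\ln(1/\kappa)\,(1-\kappa)^{\lfloor n/L\rfloor-1}\quad(n\ge L).$$

### 3.1 Bundles

For $\sigma=(a,o)$, let $N_\sigma(q,q')=P(q,a)(o,q')$ if $q,q'$ lie in the same SCC, and $0$ otherwise. Let $N_w$ be the product along a word $w$. For $B\subseteq Q$, let $B\cdot w$ be the set of $q'$ with $N_w(q,q')>0$ for some $q\in B$.

A *bundle* is a nonempty set of the form $\{q\}\cdot w$. Its elements are pairwise siblings. An action $a$ *spills* a bundle if some edge with action $a$ leads from the bundle out of its SCC.

**Lemma 2.** *Let $\beta,\beta'$ be distributions supported in a bundle $B$. Let $|w|\ge L$ and $\beta N_w\ne0\ne\beta'N_w$. After normalization, both vectors have support $B\cdot w$, their positive entries are at least $\kappa/|Q|$, and they agree entrywise up to a factor $\exp d(|w|)$.*

A play started at a state $q$ of a bundle $B$ carries its *own bundle*, initially $B$. A $\sigma$-edge within an SCC changes the own bundle $B'$ to $B'\cdot\sigma$. An edge that enters a new SCC at $q'$ changes it to $\{q'\}$.

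**Lemma 3.** *Condition on the observed history, the own bundles so far, and the chosen action. From time $L$ on, every outcome that this action can produce from some state of the own bundle has probability at least $c$. If $B=\{q\}$, this holds from time $0$.*

By the conditional Borel–Cantelli lemma, an outcome that is possible infinitely often in this sense almost surely occurs infinitely often.

### 3.2 Cells

A cell is an end component shared by several bundles.

**Definition 5 (Cell).** A *cell* $D$ has finitely many *modes* $s$, each with a nonempty action set $A(s)$. It has a finite nonempty index set $I$ and a bundle $B_i(s)$ for each index and mode. Its *steps* $s\mapsto s\cdot\sigma$ are defined for some letters with action in $A(s)$, and they form a strongly connected graph. For all $i$, $s$ and $a\in A(s)$:

- **(C1)** The action $a$ does not spill $B_i(s)$ and cannot stop the play from it.
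- **(C2)** For $\sigma=(a,o)$, the step $s\cdot\sigma$ is defined iff $B_i(s)\cdot\sigma\neq\emptyset$. In that case $B_i(s\cdot\sigma)=B_i(s)\cdot\sigma$.

The *pairs* of $D$ are the $(s,a)$ with $a\in A(s)$, and its *words* are the labels of its paths. A *subcell* is a set of pairs that again forms a cell. An index $i$ *wins in* $D$ if the largest priority in $\bigcup_sB_i(s)$ is even.

To *settle* in $D$ is to play uniformly from $A(s)$ forever. After an observation that is not a step of $D$, a settling policy repeats one fixed action.

**Lemma 4.** *Start at mode $s$ in a state of $B_i(s)$, under any policy. Almost surely, if only pairs of $D$ are used, then those used infinitely often form a subcell $D'$, and the play is won iff $i$ wins in $D'$. When settling, $D'=D$ almost surely.*

Indices $i,j$ are *linked* if, for some mode $s$, there are distributions $\beta$ on $B_i(s)$ and $\beta'$ on $B_j(s)$ with
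$$\beta N_w\mathbf 1=\beta'N_w\mathbf 1\quad\text{for all words $w$ of $D$ from $s$.}$$
The *classes* of $D$ are the connected components of this relation. The *record* of a play is its observed history up to and including the first action outside $D$. If there is no such action, it is the whole history.

**Lemma 5.** *The classes are computable. Moreover, for every mode $s$:*

(a) *For $i,j$ in different classes, one can compute $n$ and a function $\tau_{ij}=-\tau_{ji}$ on words of length $n$. Under settling, its expectation is at least $1$ from every state of $B_i(s)$ and at most $-1$ from every state of $B_j(s)$. Hence the class can be identified with error at most $\eta$ in a computable number of steps.*

(b) *Let $i,j$ be in one class, and fix a policy. Take distributions on $B_i(s)$ and $B_j(s)$ under which a word $w$ of $D$ with $|w|\ge L$ is possible. The two laws of the record given $w$ agree up to a factor $\exp(|I|\,d(|w|))$.*

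(c) *If these distributions are uniform, the unconditional laws of the record agree up to a factor $\Gamma$ that is independent of the policy.*

### 3.3 Shortening a Stay in a Cell

Start a policy at mode $s$. If it first leaves $D$ by playing $a$ after history $h$, its *result* is $(h,a,q')$, where $q'$ is the state after $h$. Otherwise its result is the subcell of Lemma 4.

An *imitation* is a randomized procedure that plays in $D$ and then makes an announcement. It announces either a pair $(h,a)$ such that $s\cdot h$ is the current mode, or a subcell containing the current mode, or failure. In the first case its result is $(h,a,\text{current state})$. Otherwise its result is the announcement.

**Lemma 6.** *Given $D$ and $\eta>0$, one can compute $T$ such that every policy, from every mode $s$, has an imitation that takes at most $T$ steps. From every state of every $B_i(s)$, the two results are within total variation distance $\eta$.*

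The imitation learns the class, privately samples what the policy would have seen, and then reproduces only the last letters of that sample.

## 4 Decidability

**Theorem 2.** *For POMDPs with a crossing skeleton, the approximation problem is solvable, the limit-sure and almost-sure problems are decidable, and finite-memory $\varepsilon$-optimal policies exist.*

The result follows from Lemmas 7–10.

### 4.1 Approximating the Value

Spills create new bundles, possibly forever. We truncate this process. Fix $K\ge1$. A *thread* is a pair $(B,k)$ of a bundle and a *credit* $1\le k\le K$. A list $s$ of threads is updated on $\sigma=(a,o)$ as follows.

- If $a$ does not spill $B$, replace $(B,k)$ by $(B\cdot\sigma,k)$.
- If it does, replace $(B,k)$ by $(B\cdot\sigma,k-1)$. Add $(\{q'\},K)$ for each $\sigma$-successor $q'$ of $B$ outside its SCC.
- Remove all entries with an empty set or zero credit.

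A play follows its *own thread*, which extends its own bundle by a credit. It *overflows* if this credit reaches zero.

**Lemma 7.** *From the thread $(\{q\},K)$, every policy overflows with probability at most $|Q|(1-c)^K$.*

Let $h(B)$ be the height of the SCC of $B$ in the graph of SCCs. The *rank* of a list is the sum of $k\,(K|Q|+1)^{h(B)}$ over its threads. A spill or removal lowers the rank. All other updates preserve it, and we call them *quiet*. There are finitely many lists of each rank.

A *list cell* is a cell whose modes are lists, whose indices are their positions, and whose steps are quiet updates. A policy is *$(r,T)$-short* if, within $T$ steps, it starts to settle in a list cell of rank at most $r$ or to repeat one action forever. Let $U^\pi(B,k,q)$ be the probability that the play from $q\in B$, with own thread $(B,k)$, is won or overflows.

**Lemma 8.** *Given $r$ and $\eta>0$, one can compute $T$ with the following property. For every list $s$ of rank at most $r$ and every policy $\pi$, some $(r,T)$-short policy $\pi'$ satisfies*
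$$U^{\pi'}(B,k,q)\ge U^\pi(B,k,q)-\eta\quad\text{for all $(B,k)$ in $s$ and all $q\in B$.}$$

Choose $K$ with $|Q|(1-c)^K\le\varepsilon/2$. Apply Lemma 8 with $\eta=\varepsilon/2$ to the list of all $(\{q\},K)$. By Lemma 7, every policy is matched up to $\varepsilon$, from all states at once, by a short policy.

Short policies are the mixtures of finitely many decision trees with finite-memory continuations. Each tree induces a finite Markov chain, so its winning probabilities are computable rationals. A linear program finds the best mixture. This mixture has finite memory, and its value lies in $[\mathrm{val}-\varepsilon,\mathrm{val}]$.

### 4.2 Deciding Limit-Sure Winning

Let $X_0$ be the union of the supports of the initial distributions. For a list $s$, let $X(s)$ be the union of its bundles. Consider a family $\mathcal W\subseteq2^Q$ with $\emptyset\in\mathcal W$. An action $a$ is *safe* for $X$ if it cannot produce $\mathsf{lose}$ from $X$ and, for each $o$, the set of $(a,o)$-successors of $X$ lies in $\mathcal W$.

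A *trap* for $\mathcal W$ is a cell with the following properties.

- Its modes are lists of distinct bundles, and its indices are their positions.
- It has a single class.
- For each mode, $X(s)\in\mathcal W$ and $A(s)$ is the set of all safe actions for $X(s)$.

In a trap the agent cannot learn enough to discard a bundle, and it cannot leave safely.

**Lemma 9.** *We have $\mathrm{val}=1$ iff $X_0$ lies in a downward-closed family $\mathcal W$ such that every member has a safe action and every trap has a subcell in which all indices win.*

There are finitely many families and traps, so Lemma 5 makes this condition decidable.

### 4.3 Deciding Almost-Sure Winning

Here no bundle may be discarded. We instead order bundles by age, as in determinization constructions [22].

A *roster* is a list of distinct bundles. To update it on $\sigma$, replace each $B$ by $B\cdot\sigma$. Then append, in a fixed order, the singletons of the states reached by $\sigma$-edges that change the SCC. Finally remove empty entries and later duplicates. The set $X(s)$ tracks the belief support exactly.

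A *located state* $(s,j,q)$ consists of a roster, the position $j$ of the own bundle, and a state $q$ in that bundle. The position can increase only when the play changes its SCC.

A *haven* for $\mathcal W$ is a cell with a distinguished index $i$ and the following properties.

- Its modes are rosters $s$ with $X(s)\in\mathcal W$, and its steps are roster updates by safe actions.
- Its indices are all positions that exist in every mode and satisfy (C1) and (C2).
- Every index in the class of $i$ wins.

**Lemma 10.** *An almost-sure winning policy exists iff $X_0$ lies in a family $\mathcal W$ with the following property. From every located state $(s,j,q)$ with $X(s)\in\mathcal W$, some path of safe actions leads to $\mathsf{win}$, or to some $(s',i,q')$ where $s'$ is a mode of a haven with distinguished index $i$.*

This is again a finite condition, which completes the proof of Theorem 2.

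## 5 Undecidability

**Theorem 3.** *Let $\mathcal C$ be a closed class containing a skeleton with a renewable secret. For POMDPs with skeleton in $\mathcal C$ and one initial state:*

1. *For each rational $\varepsilon\in(0,1)$, no algorithm distinguishes reachability value $1$ from value at most $\varepsilon$.*
2. *With priorities $1,2,3$, no algorithm distinguishes almost-sure winning from value $0$.*
3. *Some instance is almost-sure winning, although every finite-memory policy wins with probability $0$.*

The result follows from Lemmas 11–13.

### 5.1 From a Secret to Registers

A *register* holds $\bot$, $0$ or $1$. Its operations, for $b\in\{0,1\}$, are
$$\mathsf{idle}\colon\bot\to\bot,\qquad \mathsf{draw}\colon\bot\to0\text{ or }1,\qquad \mathsf{hold}\colon b\to b,\qquad \mathsf{show}_b\colon b\to\bot.$$

A *register skeleton* is given by a finite control graph. Each node $v$ has a set $Z_v\subseteq\{\bot,0,1\}^n$ whose tuples have $\bot$ in the same positions. Each control edge specifies an operation for every register, consistent with these positions.

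The states are the $(v,x)$ with $x\in Z_v$. A control edge from $v$ to $v'$ labels all moves $(v,x)\to(v',x')$ that its operations allow. A *register POMDP* has such a skeleton, up to relabelling and unused letters, and observes the control edge taken.

**Lemma 11.** *For $\mathcal C$ as in Theorem 3 there is a number $\Lambda$ with the following property. Insert $\Lambda-1$ deterministic waiting steps after each non-stopping transition of a register POMDP. The resulting skeleton lies in $\mathcal C$.*

Waiting steps affect none of the properties in Theorem 3. It therefore suffices to construct register POMDPs. We store finite-valued variables in groups of registers.

### 5.2 A Trial That Tests a Counter Machine

Halting of two-counter machines started at zero is undecidable. We convert such a machine into a nondeterministic program over integer counters $c_1,c_2,c_3$, with instructions $\mathsf{inc}$, $\mathsf{dec}$ and $\mathsf{zero?}$. A path is *valid* if every test is executed on a counter that is zero. The branch "$c_k>0$, decrement" becomes
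$$\mathsf{dec}\,c_k;\ (\mathsf{dec}\,c_k;\mathsf{inc}\,c_3)^*;\ \mathsf{zero?}\,c_k;\ (\mathsf{dec}\,c_3;\mathsf{inc}\,c_k)^*;\ \mathsf{zero?}\,c_3 .$$
The machine halts iff a valid path reaches the final location.

A *trial* draws a hidden $x\in\{0,\pm1,\pm2,\pm3\}$. The value $0$ has probability $1/4$, and each other value has probability $1/8$. The agent then chooses instructions along a path of the program. Each step either continues and holds $x$, or shows $x$ and ends the trial with a verdict.

| Step | Case | continue | good | bad |
|---|---|---|---|---|
| $\mathsf{inc}\,c_k$ | $x=k$ | 1/2 | 1/4 | 1/4 |
| | $x=-k$ | 1/8 | 7/16 | 7/16 |
| | otherwise | 1/4 | 3/8 | 3/8 |
| $\mathsf{zero?}\,c_k$ | $x=0$ | 1/4 | 5/8 | 1/8 |
| | $x=\pm k$ | 1/4 | 1/8 | 5/8 |
| | otherwise | 1/4 | 3/8 | 3/8 |
| final location | $x=0$ | 0 | 5/8 | 3/8 |
| | otherwise | 0 | 1/2 | 1/2 |

The rows for $\mathsf{dec}\,c_k$ are those for $\mathsf{inc}\,c_k$ with $k$ and $-k$ exchanged.

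**Lemma 12.** *Some policy makes a trial good with probability greater than $1/2$ iff the machine halts.*

### 5.3 Amplifying the Advantage

The advantage in Lemma 12 has no computable lower bound. We amplify it with a second hidden variable $y$, which is held during trials. Put $\alpha=(1-\varepsilon)/2$. To *restart* is to show $y$ and return to Start.

- **Start.** Draw $y=0,1,2$ with probabilities $\alpha,\varepsilon,\alpha$, and go to Prepare.
- **Prepare.** The action *wait* stays here with probability $2^{-y}$ and otherwise restarts. The action *commit* loses if $y=2$ and otherwise goes to Choose.
- **Choose.** The action *stop* wins if $y=1$ and loses if $y=0$. The action *try* runs a trial.
- **After a trial.** A bad verdict causes a restart. A good verdict returns to Choose, except that for $y=0$ it restarts with probability $1/2$.

Unlisted actions behave like a listed one. At Choose and during and after trials, the sets $Z_v$ allow only $y\in\{0,1\}$. Every move allowed by a control edge has positive probability, so this is a register POMDP.

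In the *parity variant*, winning and losing are replaced by showing $y$, visiting a node of priority $2$ or $3$ respectively, and returning to Start. All other priorities are $1$.

**Lemma 13.** *If the machine halts, the reachability value is $1$ and the parity variant is almost-sure winning. Otherwise the reachability value is at most $\varepsilon$ and the parity variant has value $0$. In both cases, finite-memory policies win the parity variant with probability $0$.*

## 6 Conclusion

Among closed classes of POMDPs, renewable secrets are the only obstacle to deciding the three problems and to finite-memory control. The theorem classifies classes: an individual POMDP with a secret may still be easy, as may a class that is not closed. We have not optimized the algorithms, and the exact complexity of the three problems on tame POMDPs is not determined here.

## Appendix A. Proofs for Section 3

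### A.1 Proof of Lemma 1

The pair graph and its cycles are found by graph search in $Q\times Q$.

In a visible skeleton every edge of the pair graph has $x'=y'$, so there is no secret. A secret of a relabelling, induced subgraph or disjoint union yields a secret of one of the original skeletons. A cycle of sibling pairs in a product projects to a closed walk of sibling pairs in each factor. An edge missing from the product is missing from some factor, so a secret of a product yields a secret of a factor.

Finally, take two equally labelled paths of length $|Q|^2$ that start at siblings and stay in their SCC. They repeat a pair, so one of their steps lies on a cycle of the pair graph. If the skeleton is tame, we can pass from the first path to the second at that step. ∎

### A.2 Proof of Lemma 2

Let $B'$ be a bundle and $|v|=L$. By crossing, all nonzero rows of $N_v$ indexed by $B'$ have support $B'\cdot v$. Their positive entries lie in $[\kappa,1]$. Applied to the last $L$ letters of $w$, this gives the claims on supports and entries.

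For positive vectors with the same support, Hilbert's distance is
$$H(\gamma,\gamma')=\max_{x,y}\ln\frac{\gamma(x)\gamma'(y)}{\gamma'(x)\gamma(y)}.$$
Birkhoff's theorem [17] says that a positive matrix whose image has diameter $\Delta$ contracts $H$ by the factor $\tanh(\Delta/4)$. For entries in $[\kappa,1]$ we have $\Delta\le2\ln(1/\kappa)$, so this factor is at most $1-\kappa$.

Cut $w$ into a prefix followed by $\lfloor|w|/L\rfloor$ blocks of length $L$. After the first block, the two vectors have the same support and distance at most $2\ln(1/\kappa)$. Each later block discards the coordinates with zero rows, which cannot increase $H$, and then applies a positive matrix as above. The final distance is thus at most $d(|w|)$. Probability vectors at distance $H$ agree entrywise up to a factor $\exp H$. ∎

### A.3 Proof of Lemma 3

The own bundles determine when and where the play entered its current SCC. Let $q'$ be the entry state, or the initial state if the SCC has not changed. Let $w$ be the history since then.

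Actions depend on the states only through observations. The conditional law of the current state is therefore row $q'$ of $N_w$, normalized. If $|w|\ge L$, Lemma 2 gives each state of the own bundle probability at least $\kappa/|Q|$. In the remaining cases of the lemma, the own bundle is $\{q'\}\cdot w$ and the positive entries of the row lie in $[\kappa,1]$, which gives the same bound. Multiplying by $\rho$ proves the claim. ∎

### A.4 Proof of Lemma 4

By Lemma 3, every step of a pair that is used infinitely often is almost surely taken infinitely often. So these pairs form a subcell $D'$, and $D'=D$ when settling.

Fix a mode $s'$ and $x\in B_i(s')$. Let $\mathcal G_t$ be generated by the history up to time $t$ and the states up to time $t-L$. Suppose the play has stayed in $D$ and is at $s'$ at time $t\ge L$. By Lemma 2, its state is $x$ with probability at least $\kappa/|Q|$ given $\mathcal G_t$.

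That event is $\mathcal G_{t+L}$-measurable. Apply the conditional Borel–Cantelli lemma along each residue class modulo $L$. Almost surely, if $s'$ is visited infinitely often, so is $x$. The states seen infinitely often are thus exactly those of the bundles $B_i(s')$ with $s'$ in $D'$. ∎

### A.5 Proof of Lemma 5

We first show that linked indices have witnesses of full support at every mode. Let $\beta,\beta'$ be witnesses at $s_0$. Some word $w$ of $D$ of length $L$ is possible from $\beta$, and hence from $\beta'$. By Lemma 2, $\beta N_w$ and $\beta'N_w$ have full support in their bundles. By (C2), full support is preserved along words of $D$. Extend $w$ to the desired mode and normalize the two vectors, which have equal mass.

*Computability and (a).* We use the standard dimension argument [21]. Let $V_k(s)$ be the span of the vectors
$$\big((N_w\mathbf 1)|_{B_i(s)},\,(N_w\mathbf 1)|_{B_j(s)}\big)$$
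over words $w$ of $D$ from $s$ with $|w|\le k$. These spaces increase with $k$, and the family $V_k$ determines the family $V_{k+1}$. They are therefore stable from $n=2|Q|m$ on, where $m$ is the number of modes.

Consider the laws of the first $n$ letters when settling from $s$. Initial distributions on $B_i(s)$ give a rational polytope of laws, and so do those on $B_j(s)$. By the above, $i$ and $j$ are linked iff the two polytopes intersect. Linear programming decides this. If they are disjoint, it yields a separating affine function, which we scale to obtain $\tau_{ij}$.

To identify the class, settle and collect many samples of every $\tau_{ij}$, returning to $s$ before each sample. Output an index $i$ all of whose sample sums are positive, if there is one. The bounds on the expectation hold from every hidden state. By Azuma's inequality, all sums of the true index are positive except with an explicit, exponentially small probability. In that event no index of another class can be output. By Lemma 3, the return times have computable geometric tails.

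*(b).* Join $i$ to $j$ by a chain of at most $|I|$ linked indices, with witnesses of full support at $s$. Given $w$, the two witnesses of a link assign equal probability to every continuation. Two initial distributions for the same index assign probabilities within a factor $\exp d(|w|)$, by Lemma 2. The chain needs at most $|I|$ comparisons of the second kind. The policy contributes identical factors on both sides. The bound thus holds for cylinders, and hence for all measurable sets of records.

*(c).* For uniform $\beta$ and a word $w$ of $D$ with $|w|\le L$, we have $\kappa/|Q|\le\beta N_w\mathbf 1\le1$. By (b), we may take $\Gamma=(|Q|/\kappa)\exp(|I|\,d(L))$. ∎

### A.6 Proof of Lemma 6

Choose $\ell\ge L$ with $\exp(|I|\,d(\ell))\le1+\eta/4$. The imitation of $\pi$ has four phases.

1. Follow $\pi$ for $\ell$ steps. If it chooses an action outside $D$, announce the history and that action instead of playing it. Otherwise let $w$ be the history.
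2. Identify the class with error at most $\eta/4$, and take a fixed representative $j$ of it.
3. Privately sample a record of $\pi$ from the uniform distribution on $B_j(s)$, conditioned on $w$.
4. If the sample is infinite, play uniformly in $D$ until its subcell is reached, and announce that subcell. If it is $(h,a)$, let $z$ be the last $\ell$ letters of $h$ and $s'$ the mode before them. Play uniformly in $D$ until $z$ has just been read from $s'$, and announce $(h,a)$.

There are finitely many choices of $(s',z)$. By Lemma 3, phase 4 exceeds a computable time bound with probability at most $\eta/4$. In that case we announce failure. It remains to bound the error without this time limit.

Fix an initial state $q\in B_i(s)$. Phase 1 is exact. If phase 2 succeeds, Lemma 5(b) puts the sample within distance $\eta/4$ of the true record given $w$.

Now condition on the sample $(h,a)$ and on the real history $g$ of the imitation. The current state is distributed as row $q$ of $N_g$, normalized. Under $\pi$, the state after $h$ is distributed as row $q$ of $N_h$, normalized. Both rows are nonzero and have the form $\beta N_z$ with $\beta$ supported in $B_i(s')$. By Lemma 2, the two laws are within distance $\eta/4$. The four errors sum to $\eta$. ∎

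## Appendix B. Proofs for Section 4

At a list $s$, an action *exposes* a thread if, from some state of its bundle, it can stop the play or produce a letter whose update is not quiet. A pair $(s,a)$ is *calm* if it exposes no thread. A calm pair spills no bundle, and all its threads allow the same observations. The list cells are therefore exactly the end components formed by calm pairs of nonempty lists.

### B.1 Proof of Lemma 7

To overflow in an SCC, the play must stay there through $K$ actions that spill its own bundle. By Lemma 3, each of them leaves the SCC with conditional probability at least $c$. The play visits at most $|Q|$ SCCs. ∎

### B.2 Proof of Lemma 8

We use induction on $r$. Rank $0$ is the empty list, for which there is nothing to prove. For rank $r>0$ we obtain error $4\eta$, which suffices since $\eta$ is arbitrary.

*Ordering the cells.* The union of two list cells that share a list is a list cell, so the maximal ones are disjoint. Partition the lists of rank $r$ into *blocks*: the maximal cells and the remaining single lists. Let $m$ be the number of blocks. A *break* is a pair that lies in no list cell.

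The blocks can be ordered so that every calm break has a step into an earlier block. To see this, append blocks greedily. If no further block can be appended, each remaining block has a calm break all of whose steps stay among the remaining blocks. Take a bottom SCC of the graph that these breaks induce on blocks. Its breaks and maximal cells together form a list cell, which contradicts the definition of a break.

*The first stage.* Choose $n\ge L$ with $(1-c)^{n-L}\le\eta$. Follow $\pi$ until the play stops or one of the following occurs:

1. an update is not quiet;
2. some thread has been exposed $n$ times;
3. $n'$ breaks have been played, where $n'$ is chosen below.

By Lemma 3, the probability that the own thread is exposed $n$ times, with no stop and only quiet updates, is at most $\eta$.

There are at most $r$ threads, so the stage contains at most $rn$ breaks that are not calm. After time $L$, each calm break moves to an earlier block with conditional probability at least $c$. The block does not change between breaks, so $m$ consecutive breaks cannot all do so. A given run of consecutive calm breaks therefore reaches length $L+jm$ with probability at most $(1-c^m)^j$. A union bound over at most $rn+1$ runs gives a computable $n'$ for which case 3 has probability at most $\eta$.

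Define $\pi_1$ to follow $\pi$ during this stage and then act according to the first case that applies.

- In case 1, apply the induction hypothesis to the new list and the residual policy of $\pi$.
- In case 2, delete a thread that was exposed $n$ times, which lowers the rank, and do the same.
- In case 3, repeat a fixed action.

Deleting the own thread, reaching case 3, and applying the induction hypothesis each cost at most $\eta$. Thus $U^{\pi_1}\ge U^\pi-3\eta$.

*Shortening the stage.* The stage consists of at most $n'$ breaks and at most $n'$ stays in maximal cells. Replace each stay by its imitation from Lemma 6, with error $\eta/n'$.

If the imitation announces $(h,a)$, pass $h$ to $\pi_1$ as though it had occurred, and play $a$. If it announces a subcell, settle there. By Lemma 4, this has the same payoff as an infinite stay with that subcell. On failure, repeat a fixed action.

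Credits do not change in a cell, and Lemma 6 holds from every hidden state. We can therefore couple the two plays one stay at a time, with total error at most $\eta$. The resulting policy is short, with a computable time bound. ∎

### B.3 Proof of Lemma 9

(⇒) Let $\mathcal W$ consist of $\emptyset$ and the sets $X$ with $\sup_\pi\min_{q\in X}\Pr_q^\pi(\text{won})=1$. It is downward closed and contains $X_0$. There is $\theta\in(0,1]$ such that, for every $X\notin\mathcal W$, every policy fails with probability at least $\theta$ from some state of $X$.

Suppose a belief has support $X$ and all its positive entries are at least $\gamma$. After an unsafe action, the play fails with conditional probability at least $\gamma\rho\theta$. Applied to the uniform belief, this shows that every member of $\mathcal W$ has a safe action.

Suppose that some trap $D$ has no subcell in which all indices win. Start at a mode $s$, with a uniform index $i$ and a uniform state of $B_i(s)$. By Lemma 5(c), every index has conditional probability at least $\gamma_0=1/(\Gamma|I|)$ given any event of positive probability about the record.

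Given the index and a word $w$ of $D$, every state of the current bundle has probability at least $\kappa/|Q|$. This is Lemma 2 for $|w|\ge L$ and is immediate for shorter words. So while the play stays in $D$, the belief has support $X(s\cdot w)$ and entries at least $\gamma=\gamma_0\kappa/|Q|$.

A policy can leave $D$ only by an unsafe action, after which it fails with conditional probability at least $\gamma\rho\theta$. If it stays forever, its record determines a subcell in which some index does not win. By Lemma 4 it then fails with conditional probability at least $\gamma_0$. These bounds do not depend on the policy, which contradicts $X(s)\in\mathcal W$.

(⇐) Fix $K$. We prove by induction on the rank that, for every list $s$ with $X(s)\in\mathcal W$, one policy makes all values $U^\pi(B,k,q)$ of $s$ arbitrarily close to $1$. Applying this to the threads $(\{q\},K)$ with $q\in X_0$, and letting $K\to\infty$ in Lemma 7, gives $\mathrm{val}=1$.

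The empty list is trivial. Otherwise play uniformly among the actions that are safe for the current list. The outcome $\mathsf{lose}$ does not occur, and downward closure keeps $X(s)$ in $\mathcal W$. After an update that is not quiet, use the induction hypothesis.

Consider the graph of quiet updates by safe actions. By Lemma 3, an infinite play with only quiet updates almost surely enters a bottom SCC in which no safe action exposes its own thread. Wait until the probability of still being in this phase without having entered such an SCC is arbitrarily small. If the current list then lies in a bottom SCC $C$, proceed as follows.

- If a safe action exposes some thread somewhere in $C$, delete that thread and use the induction hypothesis.
- Otherwise the safe pairs of $C$ form a list cell. If it has several classes, identify the class by Lemma 5(a), delete the others, and use the induction hypothesis.
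- If it has one class, forget credits and repeated bundles. Positions with equal bundles in one mode have equal bundles in all modes, so the result is a trap. Play uniformly until a subcell in which all indices win is reached, and settle there. By Lemma 4 this wins almost surely.

In each case the error is arbitrarily small. ∎

### B.4 Proof of Lemma 10

Every infinite play changes its SCC finitely often. Its position in the roster is therefore eventually constant.

(⇒) Let $\mathcal W$ consist of the sets from all of whose states one policy wins almost surely. Take $(s,j,q)$ with $X(s)\in\mathcal W$, and such a policy $\pi$. After every history $h$ of positive probability, the residual policy $\pi_h$ wins almost surely from all of $X(s\cdot h)$. In particular, $\pi$ uses only safe actions.

If $\pi$ can produce $\mathsf{win}$ from $q$, we are done. Otherwise the play is almost surely infinite. By Lemma 3, the roster–action pairs used infinitely often almost surely form a cell for the final position.

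Hence there are a cell $D$, a position $i$ and a history $h$ such that, with positive probability, the play begins with $h$, then keeps position $i$, and uses exactly the pairs of $D$, each infinitely often. Add to $D$ all positions that satisfy (C1) and (C2).

Let $i'$ be in the class of $i$. The event that exactly the pairs of $D$ are used, each infinitely often, depends only on the record. By Lemma 5(c), it has positive probability under $\pi_h$ from the uniform distribution on $B_{i'}(s\cdot h)$. Since $\pi_h$ wins almost surely, Lemma 4 shows that $i'$ wins in $D$. So $D$ is a haven with distinguished index $i$, and $h$ gives the required path.

(⇐) The condition provides a safe action for every nonempty roster with $X(s)\in\mathcal W$. Start with the roster of singletons of $X_0$.

For a haven $(D,i)$ and a mode $s$, let $G$ be the set of infinite words of $D$ from $s$ with two properties:

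- Every step of $D$ occurs infinitely often.
- For every index $j$ outside the class of $i$, the sum of successive samples of $\tau_{ij}$ tends to $+\infty$. Samples are taken on disjoint blocks that start at $s$.

By Lemmas 3 and 5(a) and the strong law for bounded martingale differences, settling produces a word in $G$ almost surely from each state of $B_i(s)$. By inner regularity, there is a closed set $F\subseteq G$ that has probability at least $1/2$ from each of these finitely many states.

The policy makes repeated *attempts*. It draws $t$ uniformly between $0$ and the number of located states, and plays $t$ uniformly random safe actions. It then picks a random haven through the current roster and settles there. It abandons the attempt if there is no such haven, or as soon as the history since settling has no extension in $F$.

Only safe actions are played. By the assumed condition, each attempt is never abandoned with probability bounded away from zero, whatever its initial located state. Almost surely there is thus a last attempt. It either produces $\mathsf{win}$ or, since $F$ is closed, a word in $G$.

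It remains to show that a settling play with a word in $G$ is almost surely won. Let $j$ be its final position. Every step of $D$ occurs after the position has become constant, so every step maps the bundle at position $j$ to the bundle at position $j$. Every pair is used infinitely often. By Lemma 3, almost surely none of them can stop the play, spill, or produce a letter outside $D$ from that bundle. Thus $j$ satisfies (C1) and (C2), and is an index of $D$.

If $j$ were outside the class of $i$, the sums of $\tau_{ij}$ would almost surely tend to $-\infty$. So $j$ is in the class of $i$ and wins in $D$. Lemma 4 concludes the proof. ∎

## Appendix C. Proofs for Section 5

### C.1 Proof of Lemma 11

Let $G\in\mathcal C$ have a renewable secret in an SCC $C$, on a cycle of length $m$. Then $C$ contains two infinite paths $(\xi_t)$ and $(\upsilon_t)$ with the same start and the same label. Both paths and the label are eventually $m$-periodic. In each period there is a time $t$ whose letter has no edge from $\xi_t$ to $\upsilon_{t+1}$. Extend both paths backwards by a common path of length $m$ in $C$.

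*Separating the paths.* Let $G'$ be the product of $2m$ relabelled copies of $G$, in which each copy reads its own letter. It contains the equally labelled paths
$$z^0_t=(\xi_{t-j},\upsilon_{t-j})_{0\le j<m},\qquad z^1_t=(\upsilon_{t-j},\xi_{t-j})_{0\le j<m}.$$
A *cross edge* at time $t$ is an edge $z_t^b\to z_{t+1}^{1-b}$ with the letter of that time. There is one at time $0$, since $z^0_0=z^1_0$. For large $t$ there is none, because some shift $j$ is at the missing edge and its two coordinates block both directions.

Restart time at the last cross edge, and let $z$ be its source. Then the letter at time $0$ leads from $z$ to both $z_1^0$ and $z_1^1$. At times $t\ge1$ there is no cross edge, and in particular $z^0_t\ne z_t^1$.

*Implementing the operations.* Let $g$ be the period of $C$, which divides $m$. Between two given states of $C$, all path lengths lie in one residue class modulo $g$, and every sufficiently large length in that class occurs. Let $\Lambda$ be a sufficiently large multiple of $m$. Encode $\bot$ by $z$ and $b$ by $z^b_\Lambda$. Each operation is implemented by paths of length $\Lambda$ in $G'$:

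- $\mathsf{idle}$ is a closed path at $z$.
- $\mathsf{draw}$ consists of the two paths from $z$ to $z^0_\Lambda$ and $z^1_\Lambda$.
- $\mathsf{hold}$ consists of the two paths from $z^b_\Lambda$ to $z^b_{2\Lambda}=z^b_\Lambda$.
- $\mathsf{show}_b$ takes the edge $z^b_\Lambda\to z^b_{\Lambda+1}$ and then a path of length $\Lambda-1$ to $z$.

The last path exists in each coordinate, because $z^b_{\Lambda+1}$ is reached from $z$ in $\Lambda+1\equiv1\pmod g$ steps.

*Assembling the skeleton.* Subdivide each control edge into $\Lambda$ edges with distinct labels. This gives a visible skeleton. Take its product with one copy of $G'$ per register, relabelled to follow that register's operations.

At a node $v$, keep only the encodings of $Z_v$. At the $t$-th inner node of an edge into $v'$, keep one tuple for each $x'\in Z_{v'}$, namely the $t$-th states of the implementing paths that end in $x'$. Delete all other states.

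There are no cross edges at times $t\ge1$. Hence the first step of each control edge has exactly the moves of its operations, and the later steps preserve $x'$. After relabelling, this is the skeleton of the register POMDP with waiting steps. We used only the operations of Definition 2. ∎

### C.2 Proof of Lemma 12

It suffices to consider deterministic policies. Such a policy is a path of the program. Suppose the counters have values $c_1,c_2,c_3$ after $t$ instructions. The trial is still running with $x=0$ with probability $4^{-t}/4$, and with $x=\pm k$ with probability $4^{-t}2^{\pm c_k}/8$.

Consider $\Pr(\text{good})-\Pr(\text{bad})$. Increments and decrements contribute nothing. A test of $c_k$ after $t$ instructions contributes
$$4^{-t}\,(2-2^{c_k}-2^{-c_k})/16 .$$
This is $0$ if $c_k=0$ and at most $-4^{-t}/32$ otherwise. Reaching the final location after $T$ instructions contributes $4^{-T}/16$.

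A wrong test on that path has $t\le T-1$, so it contributes at most $-4^{-T}/8$. The difference is therefore positive exactly for valid paths to the final location. The trial ends almost surely, so the claim follows. ∎

### C.3 Proof of Lemma 13

A *round* runs from Start until a restart or the end of the play. Consider a deterministic policy that waits $n$ times in a given round and then commits. Given $y=1$ and that it commits, let $p_m$ be the probability that it stops after exactly $m$ good trials.

Trials are independent of $y$, so the corresponding probability for $y=0$ is $2^{-m}p_m$. The round therefore ends in $\mathsf{win}$ and $\mathsf{lose}$ with probabilities
$$w=\varepsilon\,2^{-n}\sum_mp_m,\qquad l=\alpha\Big(4^{-n}+\sum_m2^{-m}p_m\Big).$$
If the policy never commits in this round, then $w=l=0$.

*The machine does not halt.* By Lemma 12, each trial is good with conditional probability at most $1/2$. A stake that doubles on a good verdict and vanishes on a bad one is then a nonnegative supermartingale. Hence $\sum_m2^mp_m\le1$, and
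$$l\ \ge\ \alpha\sum_mp_m\,(4^{-n}2^m+2^{-m})\ \ge\ 2\alpha\,2^{-n}\sum_mp_m\ =\ \frac{1-\varepsilon}{\varepsilon}\,w .$$
Summing over rounds gives $\Pr(\mathsf{lose})\ge\frac{1-\varepsilon}{\varepsilon}\Pr(\mathsf{win})$. So $\Pr(\mathsf{win})\le\varepsilon$, and the same holds for mixtures of deterministic policies.

In the parity variant, from every visit to Start the next priority above $1$ is $2$ with conditional probability at most $\varepsilon$. Seeing $2$ infinitely often and $3$ finitely often thus has probability zero.

*The machine halts.* Some policy makes each trial good with probability $g>1/2$. In every round, wait $n$ times, commit, and stop after $n+k$ good trials. Then
$$\frac lw=\frac\alpha\varepsilon\Big((2g)^{-n}g^{-k}+2^{-k}\Big).$$
Choosing first $k$ and then $n$ large makes this ratio arbitrarily small. Repeating the round stops the play almost surely and wins with probability $w/(w+l)$. So the value is $1$.

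In the parity variant, choose new parameters after every visit to priority $2$ or $3$, so that the $j$-th such visit has priority $3$ with probability at most $2^{-j}$. By the Borel–Cantelli lemma, this policy wins almost surely.

*Finite memory.* A finite-memory policy induces a finite Markov chain on the parity variant. A bottom SCC that contains priority $2$ contains a round that draws $y=1$ and commits. Up to the commit action, the same history has positive probability with $y=2$. That SCC therefore also contains priority $3$, so the policy wins with probability zero. ∎
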